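# Two-sided wavelet detrending: a multiresolution fluctuation analysis valid for all signals and all moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a discrete wavelet method for extracting fluctuations from a non-stationary time series, with a guarantee that holds for every input. The profile is detrended forward and backward in time, and the energies of the two residuals are added. For every compactly supported orthonormal wavelet other than Haar, the resulting fluctuation function is bounded above and below by that of multifractal detrended fluctuation analysis (MF-DFA) at nearby scales. The constants do not depend on the data, its length, the scale or the moment $q\in[-\infty,\infty]$. The existing procedure, which averages the two residuals, admits no such bound. We deduce error bounds, uniform in $q$, for the binomial multifractal model and for Gaussian noise. We also show that two-sided $p$-leaders give a scaling function that depends on the wavelet only through its number of vanishing moments, negative $q$ included. For ordinary leaders, independence of the basis at negative $q$ is known for infinitely smooth wavelets.

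## I. Introduction

The scaling exponents of a non-stationary record depend on what is removed as trend. Detrended fluctuation analysis [1] and its multifractal form [2] remove a polynomial from each segment. Wavelet methods use modulus maxima [3], leaders [4,5], or the low-pass part of a discrete transform [6]. Manimaran, Panigrahi and Parikh [7] refined the last approach by detrending both the profile and its reversal with a single Daubechies wavelet and averaging the two residuals. They found numerically that this reproduces the exponents $h(q)$ of the binomial model and of white noise, for both signs of $q$.

It has remained unclear whether wavelet and polynomial detrending measure the same thing in general. The theory of Refs. [8,9] concerns second moments. Leaders and polynomial oscillations are known to give the same scaling function in a range of positive $q$ for uniformly Hölder functions [4]. The oscillation spectrum of random cascades has been computed for all $q$ without wavelets [10]. Leonarduzzi *et al.* [5] relate MF-DFA to $p$-exponents, and they record that the $p$-leader scaling function on the whole real line is independent of the basis when the wavelets are $C^\infty$. Recent local comparisons between wavelets and differences or polynomial errors also assume sufficiently regular wavelets [11,12].

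The obstacle is that a wavelet trend is not a polynomial. The trend of a compactly supported orthonormal wavelet has limited smoothness and carries fluctuations of its own. A segment can therefore have a tiny wavelet residual and a large polynomial one, and a single such segment can control all negative moments.

In this paper we remove this obstacle without assuming any smoothness. We keep the reversed profile of Ref. [7], but add the residual energies. The method works because a signal that is locally a trend in both directions of time must be a polynomial. We prove this in a quantitative form that is uniform over scales.

Sec. II describes the procedure, states the main theorems and shows that averaging fails. Sec. III proves the local estimate. Sec. IV treats the binomial model and Gaussian noise, Sec. V treats wavelet leaders, and Sec. VI concludes. All results are analytical.

## II. Details of the two-sided wavelet approach

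### A. The transform

Let $m_0,\dots,m_{W-1}$ be the real filter of a compactly supported scaling function $\Phi$ with orthonormal translates, with $m_0m_{W-1}\ne0$. Its symbol $M(z)=\sum m_kz^k$ satisfies $M(1)=\sqrt2$ and

$$M(z)M(1/z)+M(-z)M(-1/z)=2. \tag{1}$$

The length $W$ is even. We exclude the Haar filter, so $W\ge4$. Let $n\le W/2$ be the order of the zero of $M$ at $-1$, which is the number of vanishing moments. The Daubechies filter Db-$W$ has $n=W/2$. Constants $c,C>0$ depend only on the filter unless stated otherwise.

For sequences on $\mathbb Z$, let $T$ be the unit delay and $\Delta=1-T$. Let $\Pi$ be the polynomial sequences of degree less than $n$. Define

$$(Sa)_t=\sum_km_{t-2k}a_k,\qquad P_L=S^L(S^*)^L,\qquad Q_L=1-P_L,$$

where $S^*$ is the transpose. Then $P_LY$ is the trend of $Y$ at level $L$, and $Q_LY$ is the residual. Let $\phi_{L,k}$ be the image under $S^L$ of the unit impulse at $k$. The symbol of $\phi_{L,0}$ is

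$$M_L(z)=M(z)M(z^2)\cdots M(z^{2^{L-1}}).$$

The wavelets are $\psi_{1,k}(t)=(-1)^tm_{W-1-t+2k}$ and $\psi_{L,k}=S^{L-1}\psi_{1,k}$. Both $\phi_{L,k}$ and $\psi_{L,k}$ have the support interval $2^Lk+[0,(2^L-1)(W-1)]$.

We use four standard facts [13, Chs. 5 and 6].

1. $S^*S=1$, the wavelets are orthonormal, and $Q_LY=\sum_{\ell\le L}\sum_k\langle Y,\psi_{\ell,k}\rangle\psi_{\ell,k}$.
2. $S$ and $S^*$ map $\Pi$ onto $\Pi$, and all wavelets are orthogonal to $\Pi$.
3. The step functions $2^{\ell/2}\phi_{\ell,0}(\lfloor2^\ell x\rfloor)$ converge to $\Phi$ in $L^2$.
4. (Cohen's criterion [14].) There is no nonempty finite subset of the unit circle that avoids $1$, is permuted by squaring, and has $M(-z)=0$ at all its points.

Time reversal is $(\rho Y)(t)=Y(t_0-t)$, for any integer $t_0$. We put $\tilde P_L=\rho P_L\rho$ and $\tilde Q_L=1-\tilde P_L$. No constant will depend on $t_0$.

For an interval $J$ of integers, $\|\cdot\|_J$ is the $\ell^2$ norm on $J$. The intervals $J^{+a}$ and $J^{-a}$ are $J$ extended or shortened by $a$ at each end. The polynomial residual is

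$$E(Y,J)=\min_{p\in\Pi}\|Y-p\|_J .$$

Since $Q_L$ is an orthogonal projection that couples only points less than $W2^L$ apart,

$$\|Q_LY\|_J\le\|Y\|_{J^{+W2^L}}, \tag{2}$$

and the same holds for $\tilde Q_L$.

### B. The procedure

Form the profile $Y(t)$, $0\le t<N$, by summing the series after subtracting its mean. Continue it to $\mathbb Z$ in any way, for example periodically or with adjacent real data. The same continuation is used for both methods compared below.

Let $W'$ be the least power of two with $W'\ge W$. Level $L$ corresponds to the scale $s=2^{L-1}W'$. Divide $[0,N)$ into *cores* $I_{b,s}$ of length $s/2$, and take the segments $J_{b,s}=I_{b,s}^{+s/4}$. These have length $s$ and form two interlaced tilings. Set

$$F^2(b,s)=\frac{\|Q_LY\|^2_{J_{b,s}}+\|\tilde Q_LY\|^2_{J_{b,s}}}{2s},\qquad G^2(b,s)=\frac{E(Y,J_{b,s})^2}{s}. \tag{3}$$

Here $G^2$ is the local variance of MF-DFA with polynomials of degree $n-1$. The fluctuation function is the power mean

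$$F_q(s)=\Big[\frac{s}{2N}\sum_bF(b,s)^q\Big]^{1/q},$$

and $G_q(s)$ is defined likewise. For $q=0,\infty,-\infty$ we take the geometric mean, the maximum and the minimum. A mean of order $q\le0$ is zero if one of its terms is zero.

Ref. [7] uses the mean square of $(Q_LY+\tilde Q_LY)/2$. By the parallelogram law, $F^2$ is that quantity plus the mean square of $(P_LY-\tilde P_LY)/2$. Thus we retain the disagreement between the two trends, and no extra transform is needed.

### C. Main results

Let $\Lambda(J)^2$ be the sum of the squared coefficients of $Y$ on all wavelets $\psi_{\ell,k}$ and $\rho\psi_{\ell,k}$ supported in $J$.

**Theorem 1.** *There are $s_0$ and $C$ such that, for every scale $s=2^{L-1}W'\ge s_0$, every interval $J$ of length $s$ and every sequence $Y$,*

$$C^{-1}E(Y,J^{-s/8})^2\le\Lambda(J)^2\le\|Q_LY\|_J^2+\|\tilde Q_LY\|_J^2\le2E(Y,J^{+2s})^2. \tag{4}$$

*For the Daubechies filters one may take $s_0=\max(128,4W'^2)$. This is $128$ for Db-4, and $256$ for Db-6 and Db-8.*

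No wavelet of level above $L$ fits in $J$, so the second inequality is Bessel's inequality. The third follows from (2), since $Q_L$ and $\tilde Q_L$ annihilate $\Pi$. The first is proved in Sec. III.

**Theorem 2.** *Let $s\ge s_0$ and let $8s$ divide $N$. For every signal and every $q\in[-\infty,\infty]$,*

$$C^{-1}G_q(s/2)\le F_q(s)\le4\,G_q(16s). \tag{5}$$

*The constant $C$ depends only on the filter.*

*Proof.* If $I_{b',s/2}\subset I_{b,s}$, then $J_{b',s/2}\subset J_{b,s}^{-s/8}$. Hence (4) gives $G(b',s/2)\le CF(b,s)$. If $I_{b,s}\subset I_{b'',16s}$, then $J_{b,s}^{+2s}\subset J_{b'',16s}$, so $F(b,s)\le4G(b'',16s)$. The maps $b'\mapsto b$ and $b\mapsto b''$ are exactly $2$-to-$1$ and $16$-to-$1$. Power means are monotone in their terms and are unchanged when all terms are repeated equally often. ∎

Inequality (5) can also be read as $F_q(s/16)/4\le G_q(s)\le CF_q(2s)$. So if either function follows a power law $s^{h(q)}$ up to bounded factors, the other follows the same law, apart from a few octaves at the ends of the range. Any two admissible wavelets with the same $n$ then give the same exponents.

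### D. Why the energies must be added

One direction is not enough, since $Q_L$ annihilates $S^La$ for every $a$. The Haar filter is not enough either, since $\tilde P_L=P_L$ when $2^L$ divides $t_0+1$. To treat averaging, introduce

$$D_\ell=(S^*)^\ell\,\tilde Q_\ell\,S^\ell. \tag{6}$$

This operator commutes with $T$, so it is a finite convolution. We identify it with its Laurent polynomial $D_\ell(z)$.

**Proposition 1.** *For every level $L$ there is a profile with $Q_LY+\tilde Q_LY\equiv0$ that agrees with no element of $\Pi$ on any interval of length $4s$.*

*Proof.* The operator $\tilde Q_LS^L$ annihilates $\Pi$, so each of its polyphase components is divisible by $\Delta^n$. Write it as $B\Delta^n$. Then $D_L=(\Delta^n)^*B^*B\Delta^n$ contains the factor $\Delta^{2n}$, and it annihilates $a_k=k^n$.

Put $u=S^La$ and $Y=(u+\tilde P_Lu)/2$. The identity $D_La=0$ says that $P_L\tilde P_Lu=u$. Therefore $P_LY=u$ and $\tilde P_LY=\tilde P_Lu$, which gives $Q_LY+\tilde Q_LY=0$.

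Finally, $\langle Y,\phi_{L,k}\rangle=k^n$. An interval of length $4s$ contains the supports of $n+1$ consecutive $\phi_{L,k}$. An element of $\Pi$ would give a polynomial in $k$ of degree less than $n$ there. ∎

For this profile the averaged statistic vanishes at scale $s$ for every $q$, while $G_q(4s)>0$. Also $G_q(s/2)>0$ for $q>0$ and $s\ge s_0$, since otherwise the polynomials on overlapping segments would join into one. The averaged statistic therefore violates the lower bound in (5), whatever the constant.

## III. Analysis of the local fluctuations

The proof rests on the classical fact that the filter cannot be symmetric [13, Sec. 8.1], and on a count of iterated square roots. Related counts appear in mask criteria for linear independence [14,15]. Here they show that the mismatch between the two directions detects every non-polynomial trend.

### A. The mismatch does not degenerate

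Let $\mathcal D$ be the closure of the set of all $D_\ell$, over $\ell\ge1$ and $t_0\in\mathbb Z$.

**Lemma 1.** *$\mathcal D$ is a compact set of Laurent polynomials with degrees in $[-2W,2W]$. Its elements annihilate $\Pi$, and $0\notin\mathcal D$.*

*Proof.* The operator $\tilde P_\ell$ depends only on $t_0$ modulo $2^\ell$, so take $0\le t_0<2^\ell$. The matrix $(S^*)^\ell\rho S^\ell$ has entries $\gamma_{k+k'}$, where

$$\gamma_k=(\phi_{\ell,0}*\phi_{\ell,0})(t_0-2^\ell k).$$

Its square is $1-D_\ell$, so $D_\ell(z)=1-\gamma(z)\gamma(1/z)$. We have $|\gamma_k|\le1$, and $\gamma_k=0$ unless $-2W<k\le0$. This gives the degree bound and compactness. Annihilation of $\Pi$ follows from fact 2 and passes to limits.

Suppose $D_\ell\to0$ along a sequence. After passing to a subsequence, either $(\ell,t_0)$ is constant, or $\ell\to\infty$ and $t_0/2^\ell\to\delta$. In the second case, fact 3 gives $\gamma_k\to(\Phi*\Phi)(\delta-k)$. In both cases the limit satisfies $\gamma(z)\gamma(1/z)=1$, so it is $\pm$ a power of $z$. Equality in the Cauchy–Schwarz inequality shows that $\phi_{\ell,0}$, or $\Phi$, equals a reflection of itself up to sign.

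We deduce that $R(z)=M(z)/M(1/z)$ is a monomial. In the first case, $R(z)R(z^2)\cdots R(z^{2^{\ell-1}})$ is a monomial. The function $R$ has modulus one on the unit circle, and inversion exchanges its zeros and poles. If it had any in $\mathbb C\setminus\{0\}$, one of largest modulus would lie outside the circle, and no other factor could cancel it. In the second case, $\hat\Phi(\xi)=\pm e^{-ia\xi}\hat\Phi(-\xi)$ for some $a$. The relation $\sqrt2\,\hat\Phi(2\xi)=M(e^{-i\xi})\hat\Phi(\xi)$ then gives $M(e^{-i\xi})=e^{-ia\xi}M(e^{i\xi})$ near $0$, and hence everywhere.

Since $M(1)\ne0$, it follows that $m_k=m_{W-1-k}$. Equation (1) now reads $2M_{\rm e}(\zeta)M_{\rm e}(1/\zeta)=1$, where $M_{\rm e}(\zeta)=\sum m_{2k}\zeta^k$. So $M_{\rm e}$ is a monomial and $M(z)=(1+z^{W-1})/\sqrt2$. As $W\ge4$, the $(W-1)$th roots of unity other than $1$ violate fact 4. ∎

### B. Recovering the trend from the mismatch

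Fix $d=1+W\lceil\log_2(5W)\rceil$.

**Lemma 2.** *Every $\zeta\ne0,1$ has at least $5W$ roots $z$ of order $2^d$ with $M_d(z)\ne0$. At least $5W$ roots of unity of order dividing $2^d$ are zeros of $M_d$ of multiplicity exactly $n$.*

*Proof.* Call $z$ a child of $\zeta$ if $z^2=\zeta$ and $M(z)\ne0$. The descendants of $\zeta$ in generation $j$ are the solutions of $z^{2^j}=\zeta$ with $M_j(z)\neq0$. By (1), every nonzero point has a child. A point with only one child is the square of a zero of $M$, so there are at most $W-1$ such points.

Let $\zeta\ne1$, so that none of its descendants equals $1$. Suppose it has only one descendant in generation $W$. Then its line of descent contains $W$ successive points with one child each, and two of these coincide. The intervening points form a cycle under squaring. They are roots of unity, they avoid $1$, and they satisfy $M(-z)=0$. This contradicts fact 4.

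The number of descendants therefore at least doubles every $W$ generations, and it is at least $5W$ from generation $d-1$ on. This proves the first claim. For the second, take the descendants of $-1$ in generation $d-1$, and use $M_d(z)=M_{d-1}(z)M(z^{2^{d-1}})$. ∎

**Lemma 3.** *There are $K_1$ and $C$ such that, for all $D\in\mathcal D$ and all sequences $a$,*

$$|(\Delta^na)_0|\le C\,\|DS^da\|_{[-K_1,K_1]}.$$

*Proof.* Fix $D$. Since $DS^d$ annihilates $\Pi$, there are Laurent polynomials $U_e$ with

$$D(z)M_d(z)=(1-z^{2^d})^n\sum_{e=0}^{2^d-1}z^eU_e(z^{2^d}).$$

Equivalently, $(DS^da)_{2^dk+e}=(U_e*\Delta^na)_k$.

Suppose the $U_e$ have a common zero $\zeta\neq0$. If $\zeta\ne1$, then $DM_d$ vanishes at every solution of $z^{2^d}=\zeta$. If $\zeta=1$, it vanishes at these points to order at least $n+1$. In either case Lemma 2 gives $D$ at least $5W$ distinct nonzero roots, whereas Lemma 1 allows at most $4W$. So there is no common zero, and Bézout's identity gives Laurent polynomials $B_e$ with $\sum B_eU_e=1$. Thus each entry of $\Delta^na$ is a finite linear combination of nearby entries of $DS^da$.

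The $B_e$ need not stay bounded as $D$ varies, so uniformity needs another step. For a large integer $R$, put

$$\mathcal X=[-2^dR+2W,\;2^dR-1-2W],\qquad\mathcal K=[-R-W+2,\;R-1].$$

For every $D'\in\mathcal D$, the restriction of $D'S^da$ to $\mathcal X$ depends only on $a|_{\mathcal K}$. We claim that for $D'=D$ this finite linear map has kernel exactly $\Pi|_{\mathcal K}$.

Let $a$ lie in the kernel. For $R$ large, Bézout's identity shows that $a$ agrees with an element of $\Pi$ on $[-2W,2W]$. Subtract that element. Let $j_-$ and $j_+$ be the lowest and highest degrees in $D$.

- Suppose $k>2W$ is the least such index in $\mathcal K$ with $a_k\ne0$. The entry of $DS^da$ at $2^dk+j_-$ is $a_km_0^d$ times the lowest coefficient of $D$.
- Suppose $k<-2W$ is the greatest such index in $\mathcal K$ with $a_k\ne0$. The entry at $2^dk+(2^d-1)(W-1)+j_+$ is $a_km_{W-1}^d$ times the highest coefficient of $D$.

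These entries are nonzero, and their positions lie in $\mathcal X$ because $2^d\ge5W$. Both cases are impossible, which proves the claim.

The map is therefore bounded below on the orthogonal complement of $\Pi|_{\mathcal K}$. The same holds uniformly for $D'$ near $D$, and these nearby maps also annihilate $\Pi|_{\mathcal K}$. This proves the inequality in a neighbourhood of $D$. Finitely many such neighbourhoods cover $\mathcal D$. ∎

**Proposition 2.** *There is an integer $K$ with the following property. For every $\lambda\geq1$ there is $C_\lambda$ such that, whenever $r>d$ and $|I|\le\lambda2^r$,*

$$E(Y,I)\le C_\lambda\big(\|Q_rY\|_{I^{+K2^r}}+\|\tilde Q_rY\|_{I^{+K2^r}}\big). \tag{7}$$

*Proof.* Put $a=(S^*)^rY$, $u=S^ra$, $v=\tilde Q_ru$ and $\ell=r-d$. Since $\tilde Q_\ell\tilde Q_r=\tilde Q_\ell$,

$$D_\ell S^da=(S^*)^\ell\tilde Q_\ell u=(S^*)^\ell\tilde Q_\ell v .$$

The entry at $t$ of the right side is $\langle\tilde Q_\ell v,\phi_{\ell,t}\rangle$. By (2), it is bounded by the norm of $v$ within distance $2W2^\ell$ of $2^\ell t$. Lemma 3, translated to the index $k$, gives

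$$|(\Delta^na)_k|\le C\|v\|_{2^rk+[-K_22^r,\,K_22^r]}$$

with a fixed $K_2$.

At most $\lambda+W$ consecutive $\phi_{r,k}$ meet $I$. Choose $p\in\Pi$ that agrees with $a$ at the first $n$ of these indices, or at all of them if there are fewer. Summing the differences bounds $a-p$ at all these indices. By orthonormality,

$$\|u-S^rp\|_I\le C_\lambda\|v\|_{I^{+(K_2+W)2^r}}.$$

Now $S^rp\in\Pi$, $Y-u=Q_rY$ and $v=\tilde Q_rY-\tilde Q_rQ_rY$. One more use of (2) gives (7) with $K=K_2+2W$. ∎

*Proof of Theorem 1 for a general filter.* Take $I=J^{-s/8}$ and $r=L-\kappa$, where the fixed integer $\kappa$ is so large that $(K+W)2^r\le s/8$. Every forward or reversed wavelet of level at most $r$ that meets $I^{+K2^r}$ is supported in $J$. By fact 1, both norms in (7) are at most $\Lambda(J)$. This proves (4) for $L>d+\kappa$. ∎

### C. The threshold for Daubechies filters

Here $W=2n$. The zeros of $M$ other than $-1$ lie strictly on one side of the unit circle [13, Ch. 6]. Hence $M(-z)$ and $M(-1/z)$ have greatest common divisor $(1-z)^n$.

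Only finitely many scales remain, and for each only finitely many positions of $J$ and $t_0$ modulo $2^L$. Both $E(Y,J^{-s/8})$ and $\Lambda(J)$ are seminorms on $\mathbb R^J$. It therefore suffices to show that $\Lambda(J)=0$ forces $Y$ to agree with an element of $\Pi$ on $J^{-s/8}$.

Let $V_\ell$ be the range of $S^\ell$ on all sequences, and put $\mathcal N_\ell=V_\ell\cap\rho V_\ell$. The reversed level-one wavelet coefficients of $Sb$ form a convolution $\eta*b$, where $\eta$ occupies at most $W$ consecutive positions. Also $\eta\ne0$, since $D_1\ne0$. Thus $\dim\mathcal N_1\le W-1$, and $\dim(\mathcal N_1/\Pi)\le n-1$.

The space $\mathcal N_\ell$ contains both $\mathcal N_{\ell+1}$ and $T^{2^\ell}\mathcal N_{\ell+1}$. A common element of these two is $S^\ell b$ with $b\in V_1\cap TV_1$. This $b$ is orthogonal to every translate of $\psi_{1,0}$, so $M(-T)b=0$. The same argument after reversal gives $M(-T^{-1})b=0$. Hence $\Delta^nb=0$, and the two spaces intersect exactly in $\Pi$. It follows that

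$$\dim(\mathcal N_\ell/\Pi)\ge2\dim(\mathcal N_{\ell+1}/\Pi).$$

In particular, $\mathcal N_\ell=\Pi$ whenever $2^\ell\ge W$.

Now suppose $\Lambda(J)=0$ and put $b=S^*Y$. Then $Y=Sb$ on $J^{-W}$. Each reversed level-one wavelet supported there gives one equation of the recurrence $\eta*b=0$. Extend this solution of the recurrence to $b'$ on all of $\mathbb Z$. Every $k$ with $\phi_{1,k}$ supported in $J^{-2W}$ occurs in one of the equations. Hence $Y'=Sb'$ belongs to $\mathcal N_1$ and equals $Y$ on $J^{-3W}$.

The shift $T^2$ acts invertibly on $\mathcal N_1$. By the Cayley–Hamilton theorem, the coefficients of $Y'$ at any one level, in either direction, obey a two-sided recurrence of order at most $W-1$. For $s\ge\max(128,4W'^2)$ we have $3W\le s/8$. So $J^{-3W}$ contains $W$ consecutive wavelets of each level $\ell\le L-3$, in each direction. Their coefficients vanish, and therefore all coefficients of $Y'$ at those levels vanish. Thus $Y'\in\mathcal N_{L-3}$, which equals $\Pi$ because $2^{L-3}\ge W$. This completes the proof of Theorem 1. ∎

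## IV. Analysis of the binomial multifractal model and Gaussian noise

We now prove error bounds for the two test signals of Ref. [7], each within a wider class. Assume that $n\ge2$ and that $N$ is a power of two. Subtracting the mean then has no effect on $F$ or $G$. Constants in this section may depend on the model, but not on $N$, $s$ or $q$.

We use an elementary fact about regression. If $\ln F_q(s)$ is within $\epsilon$ of a line in $\ln s$ at $k\ge2$ consecutive octaves, the least squares slope differs from the slope of that line by at most $6\epsilon/k$.

### A. Cascades

Let $I_w\subset[0,1)$ be the dyadic interval with binary word $w$. Let $\mu$ be a singular probability measure with $\mu(I_w)>0$ that is quasi-Bernoulli:

$$A^{-1}\le\frac{\mu(I_{wv})}{\mu(I_w)\mu(I_v)}\le A .$$

Let $Z_q(j)$ be the power mean of $\mu(I_w)$ over words of length $j$. It is multiplicative in $j$ up to the factor $A$. By Fekete's lemma there is an exponent $h(q)$ with

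$$A^{-1}\le2^{jh(q)}Z_q(j)\le A.$$

The ratio of the mass of a parent to that of a child is at most a constant $B$, so $0\le h(q)\le\log_2B$. The binomial model with weight $a\ne1/2$ has $A=1$ and, for finite $q\ne0$,

$$h(q)=\frac{1-\log_2[a^q+(1-a)^q]}{q}.$$

**Corollary 1.** *Let $x_t=\mu([t/N,(t+1)/N))$, continued periodically. There are $s_1$ and $C$ such that, for $s_1\le s\le N/32$ and all $q\in[-\infty,\infty]$,*

$$C^{-1}(s/N)^{h(q)}\le F_q(s)\le C(s/N)^{h(q)}.$$

*A fit over $k$ octaves thus recovers the whole curve $h(q)$ with uniform error $O(1/k)$.*

*Proof.* By Theorem 2 it suffices to prove the same bounds for $G_q(s)$ with $s\le N/2$. The cores correspond to the words $w$ of length $j=\log_2(2N/s)$.

*Lower bound.* On a core, $Y$ is an affine function plus $\mu(I_w)$ times the sampled distribution function of $\mu_w$, the normalized blow-up of $\mu$ on $I_w$. We have $\mu_w\le A\mu$. As $\mu$ has no atoms, these distribution functions are equicontinuous.

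Suppose $G(b,s)/\mu(I_w)\to0$ along a sequence with $s\to\infty$. A subsequence of the distribution functions then converges uniformly to a polynomial. The limit is the distribution function of a probability measure bounded by $A\mu$. Such a measure is singular, which is a contradiction. Hence $G(b,s)\ge c\mu(I_w)$ for large $s$, and $G_q(s)\ge cZ_q(j)$.

*Upper bound.* Let $\mu^*(w)$ be the mass of $I_w$ and its two neighbours on the circle. Since the cumulative mass is monotone, $G(b,s)\le\mu^*(w)$. We show that the power mean of $\mu^*$ is at most $CZ_q(j)$.

Let $k(w)$ be the length of the final run of equal digits in $w$. Passing to the common ancestor of the three intervals gives $\mu^*(w)\le B^{k(w)+1}\mu(I_w)$. Changing one digit changes $\mu(I_w)$ by a bounded factor. So there is $\theta<1$ such that, for $|q|\le1$, the probability weights $\nu_q(w)\propto\mu(I_w)^q$ satisfy $\nu_q\{k(w)>k\}\le\theta^k$. Choose $q_0\in(0,1]$ with $B^{q_0}\theta<1$.

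- For $|q|\le q_0$, the power mean of $\mu^*$ is at most $Z_q(j)$ times the $\nu_q$-weighted mean of order $q$ of $B^{k(w)+1}$. That mean is at most the one of order $q_0$, which is bounded.
- For $q\ge q_0$, the power mean is at most $3^{1+1/q_0}Z_q(j)$.
- For $q\le-q_0$, keep only the words $w=w'01$, for which $\mu^*(w)\le\mu(I_{w'})$. This gives the bound $4^{1/q_0}Z_q(j-2)\le CZ_q(j)$.

The cases $q=\pm\infty$ follow by taking limits. ∎

### B. Gaussian noise

Let $(x_t)_{t\in\mathbb Z}$ be a centred stationary Gaussian sequence. Suppose its spectral density lies between two positive multiples of $|\omega|^{1-2H}$ on $[-\pi,\pi]$, with $0<H<1$. This includes white noise and fractional Gaussian noise. The profile is continued with the actual samples.

**Corollary 2.** *With probability at least $1-1/N$, simultaneously for all $q\in[-\infty,\infty]$ and all scales $C\ln N\le s\le N/8$,*

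$$c\,(s/\ln N)^H\le F_q(s)\le C\,s^H(\ln N)^{1/2}.$$

*A fit over this range gives $\sup_q|\hat h(q)-H|=O(\ln\ln N/\ln N)$, which bounds the spurious multifractality of a finite record.*

*Proof.* Take $Y$ to be the uncentred cumulative sum, whose increments over a lag $t$ have variance at most $Ct^{2H}$. The quantity $G(b,s)$ is at most the root mean square of $Y$ minus its first value on the segment. Gaussian concentration gives $G(b,s)\le Cs^H(\ln N)^{1/2}$, except with probability $N^{-3}$.

For the lower bound, put $k=\lceil3\ln N\rceil$ and $r=\lfloor s/((n+1)k)\rfloor\ge2$. The vector $(1-T^r)^n\mathbf 1_{[0,r)}$ is orthogonal to $\Pi$ and has squared norm $\binom{2n}{n}r$. Place $k$ consecutive disjoint normalized copies in the segment, and let $\xi_1,\dots,\xi_k$ be their inner products with $Y$. Bessel's inequality gives $sG^2(b,s)\ge\sum\xi_j^2$. Moreover,

$$\operatorname{Var}\sum_jy_j\xi_j\ge\frac cr\int_{-\pi}^{\pi}|\omega|^{1-2H}\,\frac{|1-e^{ir\omega}|^{2n+2}}{|1-e^{i\omega}|^4}\,\Big|\sum_jy_je^{ij(n+1)r\omega}\Big|^2d\omega .$$

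Restrict to $r\omega\in[\pi/2,\,\pi/2+2\pi/(n+1)]$, which is one full period of the last factor. There $|1-e^{ir\omega}|\ge\sqrt2$ and $\omega$ is comparable to $1/r$. So the covariance matrix of $\xi$ is at least $\sigma^2$ times the identity, with $\sigma^2=cr^{2H+1}$.

Bounding the Gaussian density by its maximum gives

$$\Pr\Big\{\sum\xi_j^2\le e^{-3}k\sigma^2\Big\}\le e^{-k}\le N^{-3}.$$

Outside this event, $G(b,s)\ge c(s/k)^H$. There are at most $N$ segments over all the scales involved. A union bound and Theorem 2 finish the proof. ∎

## V. Analysis of wavelet leaders

The same estimate applies to leaders. Let $f$ be a $1$-periodic function, and let $\Psi$ be the wavelet associated with $\Phi$. Consider both families of coefficients

$$c^\pm_{j,k}=2^j\int f(x)\Psi(\pm2^jx-k)\,dx .$$

For a dyadic interval $I$, let $aI$ denote its concentric dilate. Define

$$\ell_p(I)=\Big(\sum2^{-j}|c^\pm_{j,k}|^p\Big)^{1/p},\qquad O_p(I)=\min_{\deg P<n}\|f-P\|_{L^p(2I)} .$$

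The sum runs over the wavelets of both families supported in $2I$, and becomes a supremum when $p=\infty$. For $X=\ell_p$ or $O_p$ and real $q\ne0$, set

$$\zeta_X(q)=\liminf_{j\to\infty}\frac{-1}{j}\log_2\Big(2^{-j}\sum_{I\subset[0,1),\,|I|=2^{-j}}X(I)^q\Big).$$

The customary normalization by $|I|^{-1/p}$ would shift both scaling functions equally.

**Theorem 3.** *Suppose that either*

- *$p=2$ and $f\in L^2[0,1]$; or*
- *$1\le p\le\infty$, $\Phi$ is bounded, and $f\in L^p[0,1]$ satisfies $\|f(\cdot+y)-f\|_p\le C|y|^\sigma$ for some $\sigma>0$.*

*Then $\zeta_{\ell_p}(q)=\zeta_{O_p}(q)$ for all real $q\ne0$. In particular, the two-sided leader scaling function depends on the wavelet only through $n$.*

*Proof.* Let $\mathcal P_r$ be the projection onto the translates of $\Phi(2^rx)$, and let $\tilde{\mathcal P}_r$ be its reflection. Apply (7), with $t_0=-1$, to the averages of $f$ on a dyadic grid, and let the mesh tend to zero. By fact 3 the projections converge locally in $L^2$. Elements of $\Pi$ are the cell averages of polynomials of degree less than $n$, so the polynomial errors converge too. For $|I|=2^{-j}$ and $r=j+\kappa$ with $\kappa\ge2$ fixed, we obtain the case $p=2$ of

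$$\min_{\deg P<n}\|f-P\|_{L^p(\frac32I)}\le C\big(\|f-\mathcal P_rf\|_{L^p(I^\sharp)}+\|f-\tilde{\mathcal P}_rf\|_{L^p(I^\sharp)}\big). \tag{8}$$

Here $I^\sharp$ is $\frac32I$ extended by a multiple of $2^{-r}$ that does not depend on $\kappa$.

For other $p$, apply the $L^2$ inequality to $u=\mathcal P_rf$. After rescaling, the restrictions of $u$ and $u-\tilde{\mathcal P}_ru$ lie in fixed finite-dimensional spaces of bounded functions. The $L^2$ norms may therefore be replaced by $L^p$ norms. Now use

$$u-\tilde{\mathcal P}_ru=(f-\tilde{\mathcal P}_rf)-(1-\tilde{\mathcal P}_r)(f-\mathcal P_rf).$$

Since $\tilde{\mathcal P}_r$ is local and bounded on $L^p$, this gives (8) with $I^\sharp$ extended by a further $W2^{-r}$.

Choose $\kappa$ so large that every wavelet of generation at least $r$ that meets $I^\sharp$ is supported in $2I$. Each half $I'$ of $I$ satisfies $2I'\subset\frac32I$. For $p=2$, orthonormality now gives $O_2(I')\le C\ell_2(I)$ and $\ell_2(I)\le\sqrt2\,O_2(I)$, which proves the first case.

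In the second case we use the logarithmic truncation familiar from Ref. [4]. Let $\beta_i$ be the $\ell^p$ norm of the part of $\ell_p(I)$ coming from generation $i$. Vanishing moments give $\beta_i\le CO_p(I)$, and the hypothesis on $f$ gives $\beta_i\le C2^{-\sigma i}$. With $\omega(t)=t\ln(e+1/t)$ and $\omega(0)=0$,

$$\sup_i\beta_i\le\ell_p(I)\le\sum_i\beta_i\le C\omega\big(\sup_i\beta_i\big).$$

Expanding the residuals in (8) bounds them by $C\sum\beta_i$. Therefore

$$O_p(I')\le C\omega(\ell_p(I)),\qquad\ell_p(I)\le C\omega(O_p(I)).$$

For every $A>0$ and $j\ge1$ we have $\omega(t)\le C_Aj\,(t+2^{-Aj})$. An inequality $X'\le C_Aj\,(X+2^{-Aj})$ implies

$$\zeta_{X'}(q)\ge\min(\zeta_X(q),Aq)\quad(q>0),\qquad\zeta_{X'}(q)\le\max(\zeta_X(q),1-A|q|)\quad(q<0).$$

For the second bound, note that the mean of $\min(X^q,2^{Aj|q|})$ is at least the smaller of the mean of $X^q$ and $2^{-j}2^{Aj|q|}$. Let $A\to\infty$ and apply this in both directions. The shift by one generation does not affect the limit. ∎

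The reflected family cannot be omitted. Take $p=2$ and a nonconstant periodic function $f=\sum_ka_k\Phi(2^{j_0}x-k)$. Its forward leaders vanish at all fine scales, so they give $\zeta(q)=\infty$ for $q>0$. But $\zeta_{O_2}(q)$ is finite. Otherwise the $n$th differences of $f$ with step $y$ would be $o(y^n)$ in $L^2$, and $f$ would be a polynomial.

## VI. Conclusion

Adding the forward and backward residual energies makes a single compactly supported wavelet equivalent to polynomial detrending, for all signals and for both small and large fluctuations. The asymmetry of the filter, which the procedure of Ref. [7] averages away, is what makes this possible. Averaging leaves non-polynomial signals undetected. The equivalence yields error bounds uniform in $q$ for cascades and Gaussian noise, and it identifies the scaling function of two-sided leaders at negative $q$.

The constants come from compactness and have not been evaluated. The results therefore determine the exponents and the order of the finite-size error. They do not decide which method has the smaller error on a particular short record.
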